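\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
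\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Growth of Hopf algebras]
{The optimal lower bound and a formula for the growth of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lower bounds of Wang, Zhang and Zhuang for the GK-dimension of a Hopf
algebra are freed of their commutativity hypotheses and replaced by an
optimal bound. Analogues of the theorems of Gromov and Bass are proved for a
class of pointed Hopf algebras that contains all pointed domains.
\end{abstract}

\subjclass[2020]{Primary 16P90, 16T05; Secondary 16P40, 17B37}
\keywords{Hopf algebra, Gelfand-Kirillov dimension, skew primitive, pointed,
Nichols algebra}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Gromov \cite{Gro} determined which finitely generated groups have polynomial
growth, and a formula of Bass \cite{Ba} gives the degree of growth. Wang,
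Zhang and Zhuang \cite{WZZ} proposed to extend both results from group
algebras to Hopf algebras.

\begin{question}
\label{que0.1}
Which affine Hopf algebras have finite Gelfand-Kirillov dimension
(GK-dimension), and how is this dimension computed?
\end{question}

Throughout, the base field $k$ is algebraically closed of characteristic
zero. Let $H$ be a Hopf algebra, let $G=G(H)$ be its group of group-like
elements and put $C_0=kG$. For $g\in G$ let
$P_g=\{y\in H\mid \Delta(y)=y\otimes 1+g\otimes y\}$. For a Hopf subalgebra
$D\supseteq C_0$ put
$$V(H/D)=\bigoplus_{g\in G}P_g/(P_g\cap D),\qquad V(H)=V(H/C_0).$$
Under conjugation these are \emph{Yetter-Drinfeld modules} over $G$, that is,
$G$-modules $V=\bigoplus_g V_g$ with $aV_g=V_{aga^{-1}}$. We write
$\supp V=\{g\mid V_g\neq 0\}$. Call $q\in k^\times$ \emph{regular} if it is
$1$ or is not a root of unity. Let $V_\times$ be the sum, over all $g$, of
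the generalized eigenspaces of $g$ on $V_g$ with regular eigenvalue. This is
a Yetter-Drinfeld submodule of $V$. The sets of weights considered in
\cite{WZZ} are $W=\supp V(H)$ and $W_\times=\supp V(H)_\times$.

In this notation the third lower bound theorem \cite[Theorem 0.4]{WZZ} says
that, if the group $\langle W_\times\rangle$ is abelian, then
\begin{equation}
\label{I0.1.1}\tag{I0.1.1}
\GKdim H\geq \GKdim C_0+\dim V(H)_\times .
\end{equation}
(The last term is written $\dim Z/(C_0+Y_{\sqrt{\;}})$ there.) The authors
suggested that the hypothesis might be unnecessary and that the bound could
be improved. Our first theorem shows that much more than their hypothesis
holds automatically.

\begin{theorem}[Centrality theorem]
\label{thm0.2}
If $\GKdim H<\infty$, then every element of $W_\times$ commutes with every
element of $W$.
\end{theorem}

The optimal replacement for the last term of \eqref{I0.1.1} is expressed by
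two semisimple Lie algebras.

\begin{definition}
\label{def0.3}
A Yetter-Drinfeld module $V$ is \emph{of finite type} if
$V=\bigoplus_{i\in I}U_i$, where $I=I_0\sqcup I_1\sqcup I_2$ is finite and
$U_i\subseteq V_{g_i}$ for pairwise commuting elements $g_i$, and if the
following hold for some $q_{ij}\in k^\times$ and $a_{ij}\in\mathbb Z$.
\begin{enumerate}
\item[(a)] For $i\in I_0\cup I_1$, $\dim U_i=1$ and each $g_j$ acts on $U_i$
by $q_{ji}$.
\item[(b)] For $i\in I_2$, $U_i$ has a basis $x_i,e_i$ with
$g_jx_i=q_{ji}x_i$ and $g_je_i=q_{ji}(e_i+a_{ij}x_i)$ for all $j$. Here
$a_{ij}=0$ if $j\in I_0$, and $a_{ij}\leq 0$ if $j\in I_1$.
\item[(c)] For $i\notin I_0$, $q_{ii}=1$ and $q_{ij}q_{ji}=1$ for all $j$.
For $i,j\in I_0$, $q_{ii}$ is not a root of unity and
$q_{ij}q_{ji}=q_{ii}^{a_{ij}}$.
\item[(d)] $(a_{ij})_{i,j\in I_0}$ and $(a_{ij})_{i,j\in I_2}$ are the Cartan
matrices of finite dimensional semisimple Lie algebras $\fg_0$ and $\fg_2$
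(possibly zero).
\end{enumerate}
Let $\Phi_0^+$ and $\Phi_2^+$ be their sets of positive roots. For
$j\in I_1$ let $L_j$ be the finite dimensional simple $\fg_2$-module whose
lowest weight takes the value $a_{ij}$ on the $i$th simple coroot. Put
$$\nu(V)=\#\Phi_0^+ +2\,\#\Phi_2^+ +\sum_{j\in I_1}\dim L_j .$$
If $V=V_\times$ is not of finite type, put $\nu(V)=\infty$.
\end{definition}

\begin{theorem}[Optimal lower bound theorem]
\label{thm0.4}
Let $H$ be any Hopf algebra and let $D\supseteq C_0$ be a Hopf subalgebra.
Then
\begin{equation}
\label{I0.4.1}\tag{I0.4.1}
\GKdim H\geq \GKdim D+\nu\bigl(V(H/D)_\times\bigr).
\end{equation}
For every group $G$ and every Yetter-Drinfeld module $V=V_\times$ over $G$,
equality holds for some $H$ with $D=C_0=kG$ and $V(H)=V$.
\end{theorem}

Clearly $\nu(V)\geq\dim V$, and for $V$ of finite type the inequality is
strict unless $a_{ij}=0$ for all $i\neq j$. So Theorem \ref{thm0.4} contains
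all three lower bound theorems of \cite{WZZ}. For $D=C_0$ there is no better
bound in terms of $G$ and $V(H)_\times$.

The proof determines all $V=V_\times$, over arbitrary groups, whose Nichols
algebra has finite GK-dimension [Theorem \ref{thm2.3}]. The case $I=I_0$ is
due to Rosso \cite{Ros}, Heckenberger \cite{He1} and Andruskiewitsch-Angiono
\cite{AA}, and we use it. The modules for which $\fg_2$ is a sum of copies of
$\mathfrak{sl}_2$ were found by Andruskiewitsch, Angiono and Heckenberger
\cite{AAH}. The other choices of $\fg_2$ are missing from their
classification, and give counterexamples to the assertion in
\cite[Definition 1.9(a) and Theorem 1.10]{AAH} that two blocks cannot be
linked. Example \ref{ex2.4} allows the smallest case to be checked by hand.

Skew primitive elements alone cannot give an upper bound, as the coordinate
rings of unipotent groups show. Suppose that $H$ is pointed, with coradical
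filtration $C_0\subseteq C_1\subseteq\cdots$. Then $\gr H=R\# kG$ for a
connected graded braided Hopf algebra $R$, and $r_n:=\dim R_{\leq n}$ is the
rank of the free $C_0$-module $C_n$. The next theorem answers Question
\ref{que0.1} in these terms.

\begin{theorem}[Growth formula]
\label{thm0.5}
Let $H$ be an affine pointed Hopf algebra. Suppose that $H$ is a domain, or
that the elements of $W\setminus W_\times$ commute with each other. Then
$\GKdim H<\infty$ if and only if $G$ has a nilpotent subgroup $G_1$ of finite
index and $r_n$ is bounded by a polynomial in $n$. In that case the following
hold.
\begin{enumerate}
\item[(a)] $\gr H$ is affine, and both $\gr H$ and $H$ are noetherian.
\item[(b)] The Hilbert series of $R$ is $p(t)\prod_{j=1}^d(1-t^{n_j})^{-1}$
for some $d\geq 0$, $n_j\geq 1$ and a polynomial $p$ with nonnegative integer
coefficients.
\item[(c)] If $G_1\supseteq G_2\supseteq\cdots$ is the lower central series,
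then
$$\GKdim H=\sum_{i\geq 1}i\,\rank(G_i/G_{i+1})+d .$$
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor0.6}
Let $H$ be a pointed Hopf algebra, affine or not. If $H$ is a domain, or if
the elements of $W\setminus W_\times$ commute (for instance, if $G$ is
abelian), then $\GKdim H$ is an integer or infinite.
\end{corollary}

Zhuang \cite{Zh} proved integrality for connected Hopf algebras. He also
proved that $\GKdim H=\GKdim kG+\GKdim R$ provided that $R$ is affine
\cite[Theorem 5.4]{Zh}. Brown and Gilmartin \cite{BG} asked whether affine
Hopf algebras of finite GK-dimension are noetherian. Andruskiewitsch,
Heckenberger and Vendramin \cite{AHV} recently proved this for pointed $H$,
assuming that $R$ is affine, that $V(H)$ is of diagonal type, and that
certain Dynkin diagrams do not occur. In Theorem \ref{thm0.5} the finite
generation of $R$ is a conclusion, no diagram is excluded, and the braiding
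need not be diagonal. Its proof rests on Kharchenko's PBW theorem \cite{Kh},
on a theorem of Angiono and Garc\'ia Iglesias \cite{AG}, and on
Heckenberger's classification \cite{He2}.

Question \ref{que0.1} is not settled here in full. Theorems \ref{thm0.2} and
\ref{thm0.4} apply to all Hopf algebras. Theorem \ref{thm0.5} leaves out the
non-pointed ones, and the pointed non-domains having two noncommuting weights
outside $W_\times$, such as the bosonizations of the Fomin-Kirillov algebras.

We refer to \cite{KL} for GK-dimension, to \cite{Mo} for Hopf algebras and to
\cite{HS} for Nichols algebras.

\section{Centrality theorem}
\label{sec1}

This section proves Theorem \ref{thm0.2}. We begin with standard facts. A
Yetter-Drinfeld module $V$ is braided by $c(v\otimes v')=gv'\otimes v$ for
$v\in V_g$. Its Nichols algebra is
$\B(V)=\bigoplus_n V^{\otimes n}/\ker\mathfrak S_n$, where $\mathfrak S_n$ is
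the sum of the $n!$ reduced positive braids. If a graded subspace $U$ is
stable under $\langle\supp U\rangle$, then it generates a copy of $\B(U)$. A
\emph{pre-Nichols algebra} of $V$ is a connected graded Hopf algebra in the
Yetter-Drinfeld category which is generated by its degree one part $V$.

\begin{enumerate}
\item[(N1)] A pre-Nichols algebra of $V$ maps onto $\B(V)$, and the elements
of lowest degree in the kernel are primitive.
\item[(N2)] There are operators $\partial_f$ on $\B(V)$, linear in
$f\in V^*$, such that
$$\partial_f(1)=0,\qquad
\partial_f(vb)=f(v)b+v\,\partial_{f\circ g}(b)\quad (v\in V_g).$$
Their common kernel is $k$, and $\B(V)$ is the only connected graded algebra
generated by its degree one part $V$ which has such operators with common
kernel $k$. If $f$ is \emph{supported on $V_g$}, meaning that it kills the
other components, there is also an operator $\partial'_f$ of degree $-1$
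which extends $f$ and satisfies
$\partial'_f(bb')=b\,\partial'_f(b')+\partial'_f(b)(gb')$.
\item[(N3)] A filtration of $V$ by Yetter-Drinfeld submodules induces a
filtration of any pre-Nichols algebra $R$ of $V$, and $\gr R$ is a
pre-Nichols algebra of $\gr V$. Hence $\GKdim\B(\gr V)\leq\GKdim\B(V)$.
Likewise, filtering by word length shows that $\GKdim\B(U)\leq\GKdim R$ for
any Yetter-Drinfeld submodule $U$ of the space $\Prim R$ of primitive
elements.
\item[(N4)] If $c^2=1$ on $U\otimes U'$, then multiplication
$\B(U)\otimes\B(U')\to\B(U\oplus U')$ is bijective \cite{Gra,HS}.
\end{enumerate}

Arguments like those in the next two lemmas appear in \cite{Ros,AAH,An}; see
also \cite[Lemma 2.5]{WZZ}.

\begin{lemma}
\label{lem1.1}
Let $V$ be a Yetter-Drinfeld module.
\begin{enumerate}
\item[(a)] If $x_i\in V_{g_i}$, $1\leq i\leq n$, are linearly independent,
then so are the products $x_1^{m_1}\cdots x_n^{m_n}\in\B(V)$ with
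$m_i\in\{0,1\}$.
\item[(b)] $\GKdim\B(V)\geq\dim V_\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f$ supported on $V_{g_n}$ with $f(x_i)=\delta_{in}$. If
$b_0,\dots,b_m$ lie in the subalgebra generated by $x_1,\dots,x_{n-1}$, then
$$(\partial'_f)^m\Bigl(\sum_{l\leq m}b_lx_n^l\Bigr)=\kappa_mb_m,\qquad
\kappa_m=f^{\otimes m}\mathfrak S_m(x_n^{\otimes m}).$$
Since $\kappa_0=\kappa_1=1$, part (a) follows by induction on $n$.

For (b), let $n\leq\dim V_\times$. Choose the $x_i$ so that
$g_ix_i-q_ix_i$ lies in the span of $\{x_j\mid j<i,\ g_j=g_i\}$, with $q_i$
regular. Then $f\circ g_n=q_nf$ on the span of the $x_j$ of degree $g_n$. So
$\kappa_m=\prod_{l=1}^m(1+q_n+\dots+q_n^{l-1})\neq 0$. By induction all the
monomials $x_1^{m_1}\cdots x_n^{m_n}$ are linearly independent.
\end{proof}

\begin{lemma}
\label{lem1.2}
Let $D\supseteq C_0$ be a Hopf subalgebra of $H$ and let $V=V(H/D)$.
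\begin{enumerate}
\item[(a)] $\GKdim H\geq\GKdim(\B(V)\# kG)$.
\item[(b)] Let $U\subseteq V$ be a finite dimensional Yetter-Drinfeld
submodule such that $\dim\B(U)_{\leq n}\geq\varepsilon n^d$ for some
$\varepsilon>0$ and all $n$. Then $\GKdim H\geq\GKdim D+d$.
\item[(c)] If $\GKdim H<\infty$, then each finitely generated subgroup of $G$
acts locally finitely on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_0=D$ and $F_n=(D+\sum_gDP_gD)^n$. This is a bialgebra filtration of a
subbialgebra of $H$. Let $L$ be the associated graded bialgebra. Then
$\GKdim L\leq\GKdim H$ by \cite[Lemma 6.5]{KL}. The projection $L\to L_0=D$
makes $L$ a right Hopf module over $D$. So multiplication
$L^{\mathrm{co}D}\otimes D\to L$ is bijective \cite[Theorem 1.9.4]{Mo}. The
spaces $P_g/(P_g\cap D)$ embed in $L_1\cap L^{\mathrm{co}D}$. Their sum is
direct because they have different degrees for the left coaction. Let $R$ be
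the subalgebra they generate. Then $RC_0\cong R\otimes kG$ is a graded
quotient bialgebra of $T(V)\# kG$, so $R$ is a pre-Nichols algebra of $V$.
Now (N1) gives (a). If $1\in E\subseteq D$ is a finite dimensional subspace,
then in $L$ we have
$$\dim(U+E)^{2n}\geq\dim\bigl((k+U)^nE^n\bigr)\geq\varepsilon n^d\dim E^n .$$
This gives (b).

For (c), let $X=X^{-1}$ be a finite subset of $G$ containing $1$. Suppose
that a homogeneous $x\in V$ generates an infinite dimensional
$\langle X\rangle$-module. The spans of the sets $X^ix$ then increase
strictly, so there are linearly independent elements $x_i\in X^ix$,
$i\geq 1$. By Lemma \ref{lem1.1}(a), the subspace $(kX+kx)^{n(2n+1)}$ of
$\B(V)\# kG$ has dimension at least $2^n$. This contradicts (a).
\end{proof}

In the next three statements $V$ is finite dimensional and $G$ is generated
by $\supp V$. Since $G$ permutes this finite set, there is an $N\geq 1$ such
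that $a^N$ is central for all $a\in G$. The use of the antipode in the
following proof comes from \cite[Lemma 3.1(c)]{WZZ}.

\begin{lemma}
\label{lem1.3}
Suppose $0\neq x\in V_g$ and $gx=qx$, where $q$ is not a root of unity. If
$U$ is the span of $Gx$, then $\B(U)=T(U)$.
\end{lemma}

\begin{proof}
Each conjugate $a$ of $g$ satisfies $a^N=g^N$, and this central element acts
on $U$ by $q^N$. The operators $q^{-1}a|_U$ are therefore of finite order.
They form a finite set closed under conjugation, so they generate a finite
group by Dietzmann's lemma \cite[14.5.7]{Rob}. Choose a finite homogeneous
spanning set $X$ of $U$ which is stable under this group. The braiding
$q^{-1}c$ permutes the tensors $v\otimes v'$ with $v,v'\in X$. So it defines
a representation of the braid group on $U^{\otimes m}$ with finite image.

On $U^{\otimes m}$ the antipode of $T(U)$ is $(-1)^m$ times the half twist
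formed with $c$. Its eigenvalues are thus $q^{m(m-1)/2}$ times roots of
unity. For $m\geq2$ none of them is $-1$, so $U^{\otimes m}$ contains no
nonzero primitive element. Now apply (N1).
\end{proof}

This argument says nothing about the eigenvalue $1$. For that case we
construct modules that depend on arbitrarily many parameters.

\begin{proposition}
\label{prop1.4}
Let $g,h\in\supp V$ with $gh\neq hg$. If $1$ is an eigenvalue of $g$ on
$V_g$, then $\GKdim\B(V)=\infty$.
\end{proposition}

\begin{proof}
Let $G$ act on $V^*$ by $af=f\circ a^{-1}$. Choose $\xi\in V^*$ supported on
$V_g$ and $x\in V_g$ such that $g\xi=\xi$ and $\xi(x)=1$. An element
$f=a\xi$ of the orbit $G\xi$ is supported on $V_{aga^{-1}}$. It is fixed by
$aga^{-1}$ and by $g^N$. It follows that
\begin{equation}
\label{I1.4.1}\tag{I1.4.1}
(gf)(x)=f(x)\ \text{ for all } f\in G\xi,\qquad (h\xi)(x)=0 .
\end{equation}
Next choose an eigenvector $w$ of $g$, say $gw=\zeta w$, among the
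functionals which kill all components other than the $V_{g^ihg^{-i}}$. Then
$w(x)=0$. As $g$ permutes these components transitively, there is a
$y\in V_h$ with $w(y)=1$.

\emph{Step 1: the modules.} Fix $n$ and let $K=k(s_0,\dots,s_n)$ be a
rational function field. For $f\in G\xi$ we have
$(f\otimes f)\circ c=f\otimes f$, so
$f^{\otimes m}\mathfrak S_m=m!\,f^{\otimes m}$. Hence $v\mapsto s_jf(v)$
extends to an algebra map $\B(V)\to K$. We obtain a $\B(V)\# kG$-module $M_j$
with $K$-basis $\{[f]\mid f\in G\xi\}$ by putting
$$a[f]=[af],\qquad v[f]=s_jf(v)[f]\qquad(a\in G,\ v\in V).$$
By \eqref{I1.4.1}, $g$ and $x$ commute on $M_j$, and both are diagonalizable.
Let $Y=K\otimes(V^*\oplus k\mathbf 1)$ be the module in which $G$ fixes
$\mathbf 1$, $vf=f(v)\mathbf 1$ and $v\mathbf 1=0$. Using
$\Delta(v)=v\otimes1+a\otimes v$ for $v\in V_a$, form the tensor product over
$K$
$$\cM=M_0\otimes Y\otimes M_1\otimes Y\otimes\cdots\otimes Y\otimes M_n .$$

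For $J\subseteq\{0,\dots,n\}$ let $\cM_J$ be the span of the tensors whose
entries $[f_j]\in M_j$ satisfy $f_j(x)\neq0$ exactly for $j\in J$. It is
stable under $x$ by \eqref{I1.4.1}. Up to terms which lower the number of
entries from $V^*$, the element $x$ acts as $\sum_jX_j$. Here
$X_j=g\otimes\cdots\otimes g\otimes x\otimes1\otimes\cdots\otimes1$, with $x$
acting on $M_j$. The $X_j$ commute and are locally finite. On $\cM_J$ the
operator $X_j$ is zero if $j\notin J$, and has eigenvalues in $k^\times s_j$
if $j\in J$. Therefore:
\begin{enumerate}
\item[$(*)$] $x$ is locally finite on $\cM_J$, and each of its eigenvalues
there is a $k$-linear form involving exactly the $s_j$ with $j\in J$.
\end{enumerate}

\emph{Step 2: a chain of eigenvectors.} For $0\leq r\leq n$ put
\begin{align*}
E_r&=M_0\otimes\mathbf 1\otimes\cdots\otimes M_{r-1}\otimes\mathbf 1
\qquad(E_0=K),\\
u_r&=[\xi]\otimes w\otimes\cdots\otimes w\otimes[\xi]\in
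M_r\otimes Y\otimes\cdots\otimes Y\otimes M_n .
\end{align*}
Then $xu_r=\sigma_ru_r$, where $\sigma_r=\sum_{j\geq r}\zeta^{j-r}s_j$. The
module $E_r$ is spanned by common eigenvectors $z$ of $g$ and $x$, with
$gz=\gamma z$ and $xz=\lambda z$ for some $\gamma\in k^\times$ and
$\lambda\in\sum_{j<r}ks_j$. For such $z$,
$$x(z\otimes u_r)=(\lambda+\gamma\sigma_r)\,z\otimes u_r .$$
Different pairs $(\gamma,\lambda)$ give different eigenvalues here.

We claim that there are nonzero common eigenvectors $z_r\in E_r$, with
$z_0=1$ and with eigenvalues $(\gamma_r,\lambda_r)$, and polynomials
$\pi_r\in K[t]$, such that
\begin{equation}
\label{I1.4.2}\tag{I1.4.2}
\pi_r(x)\,y\,(z_{r-1}\otimes u_{r-1})=z_r\otimes u_r,\qquad
\lambda_r\in\sum_{j<r-1}ks_j\qquad(1\leq r\leq n).
\end{equation}
Suppose $z=z_{r-1}$ has been found. Since $y[\xi]=0$,
$$y(z\otimes u_{r-1})=yz\otimes u_{r-1}
+hz\otimes[h\xi]\otimes\mathbf 1\otimes u_r
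+hz\otimes[h\xi]\otimes hw\otimes yu_r .$$
The first term lies in the sum of the $\cM_J$ with $r-1\in J$. The second
lies in the sum of those with $r-1\notin J$ and $r\in J$. The third lies in
the sum of those with $r\notin J$, since each term of $yu_r$ begins with
$[h\xi]$. By $(*)$, no eigenvalue of $x$ occurring in the second term occurs
in the other two. Decompose the nonzero vector
$hz\otimes[h\xi]\otimes\mathbf 1\in E_r$ according to the pairs
$(\gamma,\lambda)$, and let $z_r$ be a nonzero component. By $(*)$,
$\lambda_r$ does not involve $s_{r-1}$. Moreover $z_r\otimes u_r$ is the
component of $y(z\otimes u_{r-1})$ in one generalized eigenspace of $x$, so it
is obtained by applying a polynomial in $x$. This proves the claim.

Put $\ell_r=\lambda_r+\gamma_r\sigma_r$. Then $\ell_0=\sigma_0$ and
$$\ell_0-\gamma_r^{-1}\zeta^r\ell_r\in\zeta^{r-1}s_{r-1}+\sum_{j<r-1}ks_j
\qquad(1\leq r\leq n).$$
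So $\ell_0,\dots,\ell_n$ span $\sum_jks_j$, and they are algebraically
independent over $k$.

\emph{Step 3: growth.} Define a $K$-linear map
$\phi:K[t_0,\dots,t_n]\to K\otimes\B(V)$ by
$$\phi(t_0^{m_0}\cdots t_n^{m_n})=x^{m_n}y\cdots yx^{m_1}yx^{m_0},$$
and let $\pi=\pi_1(t_1)\cdots\pi_n(t_n)$. By \eqref{I1.4.2},
$$\phi(p\pi)\,u_0=p(\ell_0,\dots,\ell_n)\,z_n\otimes u_n$$
for every polynomial $p$. Hence $p\mapsto\phi(p\pi)$ is injective on
$k[t_0,\dots,t_n]$. It sends polynomials of degree at most $m$ into
$K_0\otimes\B(V)_{\leq m+e}$, where $e=n+\deg\pi$ and $K_0$ is the $k$-span
of the coefficients of $\pi$. Thus
$$\dim\B(V)_{\leq m+e}\geq\frac{1}{\dim_kK_0}\binom{m+n+1}{n+1}$$
for all $m$. So $\GKdim\B(V)\geq n+1$, and $n$ was arbitrary.
\end{proof}

\begin{theorem}
\label{thm1.5}
If $\GKdim\B(V)<\infty$, then $\supp V_\times$ is central in $G$.
\end{theorem}

\begin{proof}
Let $q$ be a regular eigenvalue of $g$ on $V_g$. If $q=1$, use Proposition
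\ref{prop1.4}. Otherwise the module $U$ of Lemma \ref{lem1.3} has dimension
one, so $g$ has only one conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $g\in W_\times$ and $h\in W$. Choose an eigenvector $x\in V(H)_g$ of $g$
with regular eigenvalue, and $0\neq y\in V(H)_h$. By Lemma \ref{lem1.2}(a,c),
they generate a finite dimensional Yetter-Drinfeld module over
$\langle g,h\rangle$ whose Nichols algebra has finite GK-dimension. By
Theorem \ref{thm1.5}, $gh=hg$.
\end{proof}

\section{Optimal lower bound theorem}
\label{sec2}

This section proves Theorem \ref{thm0.4}. The main step is a model for
certain Nichols algebras with unipotent group action. It has the form of
Majid's bicrossproducts \cite{Ma}. For the role of $\mathfrak{sl}_2$ in the
case of one Jordan block, see \cite{AP}.

Let $I$ be a finite set and let $\ba=(a_{ij})_{i,j\in I}$ be any matrix over
$k$. Define a Yetter-Drinfeld module $\widehat V(\ba)$ over the free abelian
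group on $\{g_i\}_{i\in I}$. It has a basis $\{x_i,e_i\}_{i\in I}$, where
$x_i$ and $e_i$ have degree $g_i$, and
$$g_jx_i=x_i,\qquad g_je_i=e_i+a_{ij}x_i .$$
Let $J$ be the set of indices of the nonzero rows of $\ba$. Let $V(\ba)$ be
the submodule spanned by all the $e_i$ and by the $x_i$ with $i\in J$.

By a \emph{contragredient algebra} of $\ba$ we mean a $\mathbb Z^I$-graded
Lie algebra $\fg=\fn_-\oplus\fh\oplus\fn_+$ with the following properties.
The subalgebras $\fn_+$ and $\fn_-$ are generated by elements $e_i$ and $f_i$
of degrees $\alpha_i$ and $-\alpha_i$, where $\{\alpha_i\}$ is the standard
basis. The subalgebra $\fh$ is abelian with basis $\{h_i\}$. We have
$$[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=a_{ij}e_j,\qquad
[h_i,f_j]=-a_{ij}f_j .$$
Finally,
\begin{equation}
\label{I2.0.1}\tag{I2.0.1}
\text{no nonzero element of $\fn_+$ commutes with all the $f_i$.}
\end{equation}
One exists for every $\ba$, namely the derived algebra $\fg'(\ba)$ of
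\cite[\S\S1.3--1.5]{Ka}.

Put $\fb=\fh\oplus\fn_+$. Let $\cO$ be the graded dual of the coalgebra
$U(\fg)/\fb U(\fg)\cong U(\fn_-)$. It is a connected graded polynomial
algebra whose space of indecomposables is dual to $\fn_-$. The Lie algebra
$\fg$ acts on it by the derivations $(z\varphi)(u)=\varphi(uz)$. Only the
constants are killed by all the $f_i$. Let $x_i\in\cO$ be the element of
degree $\alpha_i$ with $x_i(f_i)=1$. Then $f_jx_i=\delta_{ij}$ and
$h_jx_i=a_{ji}x_i$.

\begin{lemma}
\label{lem2.1}
$\B(\widehat V(\ba))$ is isomorphic to the subalgebra of
$S=\cO\# U(\fn_+)$ generated by the elements $x_i$ and $e_i$.
\end{lemma}

\begin{proof}
In $\cO\# U(\fg)$ the sum $S+h_iS$ is a free right $S$-module with basis
$1,h_i$. It is also an $S$-bimodule, and it contains $[f_i,\cO]$ and all
$[f_i,e_j]$. So we can define operators $\delta_i$ and $d_i$ on $S$ by
$$[f_i,b]=\delta_i(b)-h_id_i(b).$$
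Let $\{x_i^*,e_i^*\}$ be the basis dual to $\{x_i,e_i\}$. For
$v\in kx_j+ke_j$ we have $[f_i,v]=x_i^*(v)-e_i^*(v)h_i$ and
$vh_i=h_iv-a_{ij}v$. Therefore
\begin{equation}
\label{I2.1.1}\tag{I2.1.1}
\begin{aligned}
d_i(vb)&=e_i^*(v)b+v\,d_i(b),\\
\delta_i(vb)&=x_i^*(v)b+v\,(\delta_i+a_{ij}d_i)(b).
\end{aligned}
\end{equation}
Since $e_i^*\circ g_j=e_i^*$ and $x_i^*\circ g_j=x_i^*+a_{ij}e_i^*$, these
are the identities of (N2). It remains to show that an element $0\neq b\in S$
which commutes with all the $f_i$ is a scalar.

Let $m$ be the degree of $b$ in the PBW filtration of $U(\fn_+)$. If $m=0$,
then $b\in\cO$ and we are done. Suppose $m>0$, and regard the symbol of $b$
as an element of $\fn_+\otimes(\fn_+^{\otimes(m-1)}\otimes\cO)$. It is killed
by each $f_i$ acting on $\fg^{\otimes m}\otimes\cO$. Let $l$ be the least
height that occurs in the first tensor factor. Write the corresponding
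component as $\sum_rz_r\otimes b_r$ with the $b_r$ linearly independent.
Applying $f_i$ to the symbol and taking the component whose first factor has
height $l-1$, we get $\sum_r[f_i,z_r]\otimes b_r=0$ for all $i$. This
contradicts \eqref{I2.0.1}.
\end{proof}

Multiplying a row of $\ba$ by a nonzero scalar only rescales the
corresponding $x_i$, so it does not change $V(\ba)$.

\begin{proposition}
\label{prop2.2}
$\GKdim\B(V(\ba))<\infty$ if and only if, after rescaling the rows,
\begin{enumerate}
\item[(a)] $a_{ii}=2$ and $a_{ij}\in\mathbb Z_{\leq0}$ for all $i\in J$ and
$j\in I\setminus\{i\}$, and
\item[(b)] $(a_{ij})_{i,j\in J}$ is the Cartan matrix of a finite dimensional
semisimple Lie algebra $\fs$.
\end{enumerate}
In that case let $\Phi^+$ be the set of positive roots of $\fs$, and let
$L_j$, $j\notin J$, be the simple $\fs$-module of lowest weight
$(a_{ij})_{i\in J}$. The Hilbert series of $\B(V(\ba))$ is then a product of
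$2\,\#\Phi^++\sum_{j\notin J}\dim L_j$ factors of the form $(1-t^n)^{-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem2.1}, $\B(V(\ba))$ contains $U(\fn_+)$. Suppose that its
GK-dimension is finite. Then $\dim\fn_+<\infty$. For $i\neq j$,
$$[f_i,(\ad e_i)^me_j]
=-m\Bigl(a_{ij}+\frac{m-1}{2}a_{ii}\Bigr)(\ad e_i)^{m-1}e_j .$$
Taking the least $m\geq1$ with $(\ad e_i)^me_j=0$, we get
$2a_{ij}=(1-m)a_{ii}$. So $a_{ii}\neq0$ for $i\in J$, and (a) follows. For
distinct $i,j\in J$ we also see that $a_{ij}=0$ if and only if
$[e_i,e_j]=0$. Thus $(a_{ij})_{i,j\in J}$ is a generalized Cartan matrix. The
positive part of its Kac-Moody algebra is a quotient of the subalgebra of
$\fn_+$ generated by $\{e_i\}_{i\in J}$, so it is finite dimensional. This
gives (b) by \cite[Proposition 4.9]{Ka}.

Conversely, assume (a) and (b). For $j\notin J$ let $e_j\in L_j$ be a lowest
weight vector and $f_j\in L_j^*$ the highest weight vector with
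$f_j(e_j)=1$. Make $L_j\oplus L_j^*\oplus kh_j$ a Heisenberg algebra by
$[v,v^*]=v^*(v)h_j$. Put
$$\fg=\fs\ltimes\bigoplus_{j\notin J}(L_j\oplus L_j^*\oplus kh_j),\qquad
\fn_+=\fn_+^{\fs}\oplus\bigoplus_{j\notin J}L_j,\qquad
\fn_-=\fn_-^{\fs}\oplus\bigoplus_{j\notin J}L_j^*.$$
An element of $\fn_+$ which commutes with the $f_i$, $i\in J$, is a
combination of the $e_j$, $j\notin J$. If it also commutes with the remaining
$f_j$, it is zero. So $\fg$ is a contragredient algebra of $\ba$.

The projection $\fg\to\fs$ embeds the algebra $\cO_{\fs}$ attached to $\fs$
as a $\fg$-stable subalgebra of $\cO$. It contains $x_i$ for $i\in J$. By
Lemma \ref{lem2.1}, $\B(V(\ba))\subseteq\cO_{\fs}\# U(\fn_+)$. We claim that
equality holds. This will give the Hilbert series, because $\cO_{\fs}$ is a
polynomial algebra in $\#\Phi^+$ variables.

The space $k+\sum_{i\in J}kx_i$ is stable under $\fh^{\fs}$ and
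$\fn_-^{\fs}$. So $Y=U(\fn_+^{\fs})(k+\sum_{i\in J}kx_i)$ is a graded
$\fs$-submodule of $\cO_{\fs}$. It lies in $\B(V(\ba))$, since the $e_i$ act
by commutators. Let
$$\mathfrak p=\{z\in\fs\mid(z\varphi)(1)=0\text{ for all }\varphi\in Y\}.$$
We have $(b\psi)(1)=0$ for all $b\in\fb^{\fs}$ and $\psi\in\cO_{\fs}$. Hence
$\mathfrak p$ contains $\fb^{\fs}$ and is stable under $\ad\fb^{\fs}$. If it
were larger than $\fb^{\fs}$, it would contain a negative root space, and
hence some $f_i$. But $(f_ix_i)(1)=1$. So $\mathfrak p=\fb^{\fs}$. This means
that $Y$ maps onto the space $(\fn_-^{\fs})^*$ of indecomposables. Thus $Y$
generates $\cO_{\fs}$, which proves the claim.
\end{proof}

We quote three results on a finite dimensional $V$ of diagonal type, with
$c(v_i\otimes v_j)=q_{ij}v_j\otimes v_i$. Its \emph{diagram} has the $v_i$ as
vertices, with an edge between distinct $v_i,v_j$ when $q_{ij}q_{ji}\neq1$.
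The third result is needed only in Section \ref{sec3}.
\begin{enumerate}
\item[(D1)] If $\GKdim\B(V)<\infty$ and $q_{ii}=1$, then $q_{ij}q_{ji}=1$ for
all $j$. See \cite[Lemma 2.8]{AAH}; this also follows from \cite{AG}.
\item[(D2)] Suppose that no $q_{ii}$ is a root of unity. Then
$\GKdim\B(V)<\infty$ if and only if $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a
Cartan matrix $(a_{ij})$ of finite type. The Hilbert series is then
$\prod_{\beta>0}(1-t^{\operatorname{ht}\beta})^{-1}$. See
\cite[Lemma 1.2]{AA} and \cite{Ros,He1}.
\item[(D3)] If $\GKdim\B(V)<\infty$, then $\B(V)$ has a finite root system,
that is, finitely many PBW generators \cite{AG}. The diagrams with finite
root system are listed in \cite{He2}. Apart from finitely many shapes, the
connected ones are chains, possibly with a fork or a triangle at one end. In
particular the number of neighbours of a vertex is bounded by an absolute
constant.
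\end{enumerate}

\begin{theorem}
\label{thm2.3}
Let $V=V_\times$ be a Yetter-Drinfeld module over any group. Then
$\GKdim\B(V)=\nu(V)$. If $V$ is of finite type, the Hilbert series of $\B(V)$
is a product of $\nu(V)$ factors of the form $(1-t^n)^{-1}$.
\end{theorem}

\begin{proof}
We may assume that $G$ is generated by $\supp V$. Suppose that
$\GKdim\B(V)$ is finite. By Lemma \ref{lem1.1}(b) and Theorem \ref{thm1.5},
$\dim V<\infty$ and $G$ is abelian. Write $V=\bigoplus_iU_i$, where $U_i$ is
the generalized eigenspace in $V_{g_i}$ of a character $\chi_i$ of $G$. Put
$q_{ij}=\chi_j(g_i)$ and $I_0=\{i\mid q_{ii}\neq1\}$.

\emph{Step 1: the diagonal part.} The graded module of a composition series
of $V$ is of diagonal type, with the $i$th vertex repeated $\dim U_i$ times.
By (N3) and (D1), $q_{ij}q_{ji}=1$ whenever $i\notin I_0$. By (D2) there
cannot be two vertices with the same diagonal entry $q$, not a root of unity,
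and with product of off-diagonal entries $q^2$. So $\dim U_i=1$ for
$i\in I_0$, and (D2) gives the conditions on $I_0$ in Definition
\ref{def0.3}(c,d).

\emph{Step 2: $g_j$ acts on $U_i$ by a scalar if $j\in I_0$ and
$i\notin I_0$.} Suppose not. Then $c^2\neq1$ on $U_i\otimes U_j$. The
component of bidegree $(1,1)$ of $\B(U_i\oplus U_j)$ has dimension
$$2\dim U_i-\dim\ker(1-c^2)|_{U_i\otimes U_j}>\dim U_i .$$
Filter $U_i$ by a composition series. The same component of
$\B(\gr U_i\oplus U_j)$ has dimension $\dim U_i$. By (N1) and (N3),
$\gr\B(U_i\oplus U_j)$ contains a primitive element $z\neq0$ of bidegree
$(1,1)$, and $\GKdim\B(U_j\oplus kz)<\infty$. But $z$ has degree $g_ig_j$ and
character $\chi_i\chi_j$. So the braiding matrix of $U_j\oplus kz$ has both
diagonal entries equal to $q_{jj}$, and its other two entries have product
$q_{jj}^2$. This contradicts (D2).

\emph{Step 3: removing the scalars.} Let $V^0=\bigoplus_{i\in I_0}U_i$ and
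$V'=\bigoplus_{i\notin I_0}U_i$. By Steps 1 and 2 and (N4),
$\B(V)\cong\B(V^0)\otimes\B(V')$ as graded vector spaces. Let $V''$ be $V'$
with the action of $a\in G$ on $U_i$ replaced by $\chi_i(a)^{-1}a$. Multiply
$U_{i_1}\otimes\cdots\otimes U_{i_m}$ by the product of the $q_{i_ri_s}$ with
$r<s$ and $i_r>i_s$, for a fixed order on the indices. Since $q_{ii}=1$ and
$q_{ij}q_{ji}=1$, this intertwines the braid group actions for $V'$ and
$V''$. So $\B(V')$ and $\B(V'')$ have the same Hilbert series.

\emph{Step 4: the unipotent part.} The group $G$ acts unipotently on $V''$.
Let $I_2$ be the set of $i\notin I_0$ for which this action on $U_i$ is
nontrivial, and fix $i\in I_2$. Then $U_i$ has a two-dimensional subquotient
$U$ with nontrivial action. Filter $V''$ so that one factor is $U$ and the
others are lines. As a braided vector space, the associated graded module is
some $V(\ba)$ in which only the row $i$, belonging to $U$, is nonzero. If
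$U_i\neq U$, then one of the lines, say the $j$th, has the same degree as
$U$. This gives $a_{ij}=a_{ii}$, contrary to Proposition \ref{prop2.2}(a).
Hence $\dim U_i=2$.

Split the remaining $U_i$, $i\notin I_0\cup I_2$, into lines, indexed by a
set $I_1$. Then $V''$ is itself of the form $V(\ba)$, with $J=I_2$. By
Proposition \ref{prop2.2}, $V$ is of finite type.

Conversely, if $V$ is of finite type, then Step 3 applies to it. The Hilbert
series is given by (D2) and Proposition \ref{prop2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Let $U=V(H/D)_\times$. If $\nu(U)=\infty$, then $\GKdim H=\infty$ by Theorem
\ref{thm2.3} and Lemma \ref{lem1.2}(a). Otherwise $\dim\B(U)_{\leq n}$ lies
between two positive multiples of $n^{\nu(U)}$, and Lemma \ref{lem1.2}(b)
gives \eqref{I0.4.1}.

Given $G$ and $V=V_\times$, take $H=\B(V)\# kG$. Then $G(H)=G$ and $V(H)=V$.
If $\nu(V)=\infty$, both sides of \eqref{I0.4.1} are infinite. Otherwise we
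use the inclusion $(V+kX)^n\subseteq\B(V)_{\leq n}\otimes kX^n$, for finite
subsets $1\in X\subseteq G$. It gives $\GKdim H\leq\GKdim kG+\nu(V)$.
\end{proof}

\begin{example}
\label{ex2.4}
Let $\ba$ be the Cartan matrix of type $A_2$. Then $V=V(\ba)$ is the sum of
two Jordan blocks $U_i=kx_i+ke_i$, and $c^2\neq1$ on $U_1\otimes U_2$. Using
ordinary commutators in $\B(V)$, put $u=[e_1,x_2]$ and $e_3=[e_1,e_2]$. By
\eqref{I2.1.1}, the operators $d_i$ kill $u$ and $e_3$, while
$$\delta_1u=x_2,\qquad\delta_2u=0,\qquad\delta_1e_3=e_2,\qquad
\delta_2e_3=-e_1 .$$
Applying the $d_i$ and $\delta_i$ shows that $x_1,x_2,u$ commute and that
\begin{gather*}
[e_i,x_i]=-x_i^2,\qquad[e_i,e_3]=0\qquad(i=1,2),\\
[e_2,x_1]=x_1x_2-u,\qquad[e_1,u]=0,\qquad[e_2,u]=-x_2u .
\end{gather*}
So the ordered monomials in $x_1,x_2,u,e_1,e_2,e_3$ span $\B(V)$. By
Proposition \ref{prop2.2} they form a basis, and $\GKdim\B(V)=6$. Here
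\eqref{I0.1.1} contributes only $4$, while \cite[Theorem 1.10]{AAH} would
give $\infty$. For type $E_8$ one has $\dim V=16$ and $\nu(V)=240$.
\end{example}

\section{Growth formula}
\label{sec3}

This section proves Theorem \ref{thm0.5}. We treat graded braided Hopf
algebras first.

Let $A$ be an abelian group. Up to Proposition \ref{prop3.2}, $R$ denotes a
connected $\mathbb N$-graded Hopf algebra in the Yetter-Drinfeld category of
$A$, with $\dim R_n<\infty$ for all $n$. Put
$\Lambda=\mathbb Z\times A\times\operatorname{Hom}(A,k^\times)$, written
additively. For $\beta=(n,g,\chi)$ and $\beta'=(n',g',\chi')$ put $|\beta|=n$
and $q(\beta,\beta')=\chi'(g)$. Let $R_\beta$ be the generalized
$\chi$-eigenspace in $(R_n)_g$. This is a Hopf algebra grading. We write
$\ch R=\sum_\beta(\dim R_\beta)t^\beta$.

For $|\beta|>0$ let $N_\beta=\infty$ if $q(\beta,\beta)$ is regular, and
otherwise let $N_\beta$ be the order of $q(\beta,\beta)$. Put
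$\phi_\beta=\sum_{0\leq j<N_\beta}t^{j\beta}$. Induction on $|\beta|$, as in
\cite[\S2]{AA}, shows that there are unique integers $m_\beta=m_\beta(R)$,
finitely many of them nonzero for each value of $|\beta|$, with
$$\ch R=\prod_\beta\phi_\beta^{m_\beta}.$$

We use two degenerations of $R$. Both preserve $\ch R$, and hence the
$m_\beta$. Let $\fm$ be the augmentation ideal and let $Q(R)=\fm/\fm^2$. The
$\fm$-adic graded algebra is a pre-Nichols algebra of $Q(R)$. Apply (N3) to
it, using composition series of the modules $Q(R)_\beta$, and call the result
$R^\flat$. This is a pre-Nichols algebra of diagonal type, and
$\dim Q(R^\flat)_\beta=\dim Q(R)_\beta$. Next, let $R^\sharp$ be the graded
algebra of the coradical filtration of $R$. The space $\Prim R$ is its part
of coradical degree one. This space embeds in $Q(R^\sharp)$ and generates a
copy of $\B(\Prim R)$.

We recall Kharchenko's results \cite{Kh}; see also \cite[\S2]{AA}. Order a
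$\Lambda$-homogeneous basis $X$ of the generating space of $R^\flat$. Only
finitely many letters occur in each degree. Each Lyndon word $u$ in $X$ has a
degree $\deg u\in\Lambda$ and determines an iterated braided commutator
$[u]\in R^\flat$. There is a set $\cL\supseteq X$ of Lyndon words (the
\emph{hard} ones), with heights $h_u\in\{N_{\deg u},\infty\}$, such that the
following hold.
\begin{enumerate}
\item[(K1)] The products $[u_1]^{n_1}\cdots[u_r]^{n_r}$, with
$u_1>\dots>u_r$ in $\cL$ and $0<n_i<h_{u_i}$, form a basis of $R^\flat$.
\item[(K2)] Each word in $\cL\setminus X$ is a concatenation of two words in
$\cL$.
\item[(K3)] For Lyndon words $u<v$, the element
$[u][v]-q(\deg u,\deg v)[v][u]$ is a polynomial in the $[w]$ with $w>u$. For
a Lyndon word $u\notin\cL$, the element $[u]$ is a polynomial of the same
degree in the $[w]$ with $w>u$.
\end{enumerate}
If $N_\beta<\infty$, then
$(1-t^\beta)^{-1}=\phi_\beta\,\phi_{N_\beta\beta}$. So by (K1) each
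$u\in\cL$ contributes to $\ch R$ the factor $\phi_{\deg u}$ and at most one
other factor. Hence
\begin{equation}
\label{I3.0.1}\tag{I3.0.1}
m_\beta\geq\#\{u\in\cL\mid\deg u=\beta\},\qquad
\dim Q(R)\leq\#\cL\leq\sum_\beta m_\beta\leq2\,\#\cL .
\end{equation}

For the trivial braiding, the argument of the next lemma is used in
\cite{ZSL}.

\begin{lemma}
\label{lem3.1}
If $\sum_\beta m_\beta<\infty$, then $R$ is affine and noetherian, and its
Hilbert series has the form stated in Theorem \ref{thm0.5}(b).
\end{lemma}

\begin{proof}
By \eqref{I3.0.1}, the $m_\beta$ are nonnegative and $\dim Q(R)<\infty$. This
gives the Hilbert series and shows that $R$ is affine. Also $\cL$ is finite,
say $\cL=\{u_1>\dots>u_r\}$. Let $S_i\subseteq R^\flat$ be the subalgebra
generated by $[u_1],\dots,[u_i]$. By (K3) and descending induction among the
finitely many Lyndon words of bounded degree, $[w]\in S_{i-1}$ for every
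Lyndon word $w>u_i$. By (K3) again,
$$[u_i]S_{i-1}+S_{i-1}=S_{i-1}[u_i]+S_{i-1}.$$
So $R^\flat=S_r$ is noetherian by \cite[Theorem 1.2.10]{MR}. The filtrations
leading from $R$ to $R^\flat$ are finite in each degree. Hence $R$ has the
ascending chain condition on graded one-sided ideals, and so it is
noetherian.
\end{proof}

The next result is the main point of the section. Its first step should be
compared with the use of the core of a graded Hopf algebra in \cite{AHV}.

\begin{proposition}
\label{prop3.2}
If $R$ is affine and $\GKdim R<\infty$, then $\sum_\beta m_\beta<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\ch R$ is the character of a Nichols algebra.} Put
$S^0=R^\flat$ and $S^{i+1}=((S^i)^\sharp)^\flat$. These are semisimple
$A$-modules, and
$$\dim Q(S^i)_\beta\leq\dim(\Prim S^i)_\beta\leq\dim Q((S^i)^\sharp)_\beta
=\dim Q(S^{i+1})_\beta\leq\dim R_\beta .$$
So for large $i$ the first four terms have a constant value $p_\beta$. Let
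$P$ be the graded semisimple Yetter-Drinfeld module with
$\dim P_\beta=p_\beta$. Given $n$, take $i$ so large that the values have
stabilized for all $|\beta|\leq n$. In degrees at most $n$, the algebra
$(S^i)^\sharp$ is then generated by $\Prim S^i$, and so it agrees with
$\B(P)$. Hence $\ch\B(P)=\ch R$. In particular
$\GKdim\B(P)\leq\GKdim R<\infty$.

\emph{Step 2: almost all factors are odd.} Let $\Lambda_0$ be the subgroup
generated by $\{\beta\mid R_\beta\neq0\}$. It is finitely generated because
$R$ is affine. Call $\beta\in\Lambda_0$ \emph{odd} if $q(\beta,\beta)=-1$ and
$q(\beta,\beta')q(\beta',\beta)=1$ for all $\beta'\in\Lambda_0$.

Consider the diagram of $P$, which may be infinite. The degrees of its
vertices generate $\Lambda_0$, so the degrees of some finite set $Z$ of
vertices do. By (D3), applied to finite subdiagrams, each vertex has finitely
many neighbours. By Lemma \ref{lem1.1}(b), only finitely many vertices have a
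regular diagonal entry. Let $P'$ be spanned by $Z$, by the neighbours of $Z$
and by these regular vertices. Let $\beta$ be the degree of any other vertex.
Then $q(\beta,\beta')q(\beta',\beta)=1$ for the degrees $\beta'$ in $Z$, and
hence for all $\beta'\in\Lambda_0$. In particular $q(\beta,\beta)^2=1$. As
$q(\beta,\beta)\neq1$, the degree $\beta$ is odd.

By (N4), $\ch R$ is the product of $\ch\B(P')$ and of factors
$1+t^\beta=\phi_\beta$ with $\beta$ odd. By (D3) and \eqref{I3.0.1},
$\ch\B(P')$ is a finite product of factors $\phi_\beta$. Thus $m_\beta=0$ for
all but finitely many $\beta$ that are not odd.

\emph{Step 3: there are no long gaps.} Let $\cL$ be the set of hard words of
$R^\flat$, and write $|u|=|\deg u|$. The set $X$ is finite. By Step 2 and
\eqref{I3.0.1}, there is an $e\geq1$ such that every $u\in\cL$ with $|u|>e$
has odd degree and is not in $X$. For such $u$ write $u=vw$ with
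$v,w\in\cL$, by (K2). If both $v$ and $w$ had odd degree, then
$q(\deg u,\deg u)=1$, which is false. So $|v|\leq e$ or $|w|\leq e$.
Therefore $\cL$ contains a word $u'$ with $|u|-e\leq|u'|<|u|$.

Suppose that $\cL$ is infinite. Then $|u|$ is unbounded on $\cL$. By what we
have just shown, each interval $(je,(j+1)e]$, $j\geq0$, contains some $|u|$.
By (K1), $\dim R_{\leq en^2}\geq2^n$ for all $n$. This contradicts
$\GKdim R<\infty$. So $\cL$ is finite, and \eqref{I3.0.1} completes the
proof.
\end{proof}

We return to a pointed Hopf algebra $H$, with $\gr H=R\# kG$. The following
estimate is essentially the one behind \cite[Theorem 5.4]{Zh}.

\begin{lemma}
\label{lem3.3}
If $r_n=O(n^d)$, then $\GKdim H\leq\GKdim kG+d$.
\end{lemma}

\begin{proof}
Let $C\subseteq C_m$ be a finite dimensional subcoalgebra containing $1$, and
let $X$ be its set of group-like elements. The subcoalgebra
$C^n\subseteq C_{mn}$ is an image of $C^{\otimes n}$, so its coradical is
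$kX^n$ \cite[Corollary 5.3.5]{Mo}. Thus $\gr(C^n)$ is a graded subcoalgebra
of $R\# kG$ with degree zero part $kX^n$. The right coaction of $kG$ shows
that it lies in $R_{\leq mn}\otimes kX^n$. So
$\dim C^n\leq r_{mn}\cdot\#(X^n)$.
\end{proof}

\begin{lemma}
\label{lem3.4}
Suppose that $H$ is affine, $\GKdim H<\infty$ and $A=\langle W\rangle$ is
abelian. Then $R$ is affine and its support lies in $A$.
\end{lemma}

\begin{proof}
The group $G$ is finitely generated \cite[Corollary 3.5]{Zh}, and so it is
nilpotent-by-finite \cite{Gro}. Iterated comultiplication embeds $R_n$ in
$V(H)^{\otimes n}$. Hence $\supp R\subseteq A$, and $G$ acts locally finitely
on $R$ by Lemma \ref{lem1.2}(c).

Choose a finite dimensional subcoalgebra $C\subseteq C_m$ which contains $1$
and generates $H$. Put $E=C_0CC_0$, $E_i=E\cap C_i$ and
$$F_n=\sum_{i_1+\dots+i_s\leq n}E_{i_1}\cdots E_{i_s}.$$
This is an exhaustive bialgebra filtration of $H$, with $F_0=C_0$ and
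$F_n\subseteq C_n$. So $\gr_FH=\widetilde R\# kG$ for a connected graded
braided Hopf algebra $\widetilde R$, and
$\GKdim\widetilde R\leq\GKdim H$.

We claim that $\widetilde R$ is affine. The ring $k[G\times G]$ is
noetherian, so $E$ is a noetherian $C_0$-bimodule. For $1\leq i\leq m$, the
quotient $E_i/E_{i-1}$ is a subbimodule and a right $kG$-subcomodule of
$R_i\otimes kG$. So it equals $T_i\otimes kG$ for a $G$-submodule
$T_i\subseteq R_i$. The module $T_i$ is noetherian and locally finite, hence
finite dimensional. The map $E_i/E_{i-1}\to F_i/F_{i-1}$ sends $T_i$ to a
$G$-stable subspace of $\widetilde R_i$. These subspaces generate $\gr_FH$
together with $G$, so they generate $\widetilde R$. This proves the claim.

The filtration $F$ induces a Hopf algebra filtration of $R$ by
Yetter-Drinfeld submodules. Let $R'$ be the associated graded algebra, graded
by the $F$-degree. Both $R'_n$ and $\widetilde R_n$ have finite filtrations
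whose factors are the right coinvariants of
$$(F_n\cap C_i)/(F_{n-1}\cap C_i+F_n\cap C_{i-1}),\qquad0\leq i\leq n .$$
So $R'$ and $\widetilde R$ are both connected graded Hopf algebras in the
Yetter-Drinfeld category of $A$, with finite dimensional components, and
$\ch R'=\ch\widetilde R$. By Proposition \ref{prop3.2},
$\sum_\beta m_\beta(R')=\sum_\beta m_\beta(\widetilde R)<\infty$. By Lemma
\ref{lem3.1}, $R'$ is affine. Therefore so is $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
As noted above, $G$ is finitely generated. If it is nilpotent-by-finite and
$r_n$ is polynomially bounded, then $\GKdim H<\infty$ by \cite{Ba} and Lemma
\ref{lem3.3}.

Conversely, suppose that $\GKdim H<\infty$. Then $G$ is nilpotent-by-finite
\cite{Gro}. We check that $A=\langle W\rangle$ is abelian. If the elements of
$W\setminus W_\times$ commute, this follows from Theorem \ref{thm0.2}. If $H$
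is a domain, then $G$ is torsionfree. By Lemma \ref{lem1.2}(c), each element
of $W$, and hence each element of $A$, has finitely many conjugates. A group
with finite conjugacy classes has torsion derived subgroup
\cite[14.5.9]{Rob}, so again $A$ is abelian.

By Lemma \ref{lem3.4}, $R$ is an affine Hopf algebra in the Yetter-Drinfeld
category of $A$. Also $\GKdim R\leq\GKdim H$. By Proposition \ref{prop3.2}
and Lemma \ref{lem3.1}, $R$ is noetherian and (b) holds. In particular $r_n$
lies between two positive multiples of $n^d$. Since $G$ is
polycyclic-by-finite, $R\# kG$ and $H$ are noetherian
\cite[Theorems 1.5.12 and 1.6.9]{MR}. This proves (a).

If $R_{\leq m}$ generates $R$, then $(R_{\leq m})^n\supseteq R_{\leq n}$. So
$(R_{\leq m}+kX)^{2n}$ contains $R_{\leq n}\otimes kX^n$ for every finite
subset $X\subseteq G$. It follows that
$$\GKdim H\geq\GKdim\gr H\geq\GKdim kG+d .$$
Lemma \ref{lem3.3} gives the opposite inequality. Finally,
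$\GKdim kG=\sum_ii\,\rank(G_i/G_{i+1})$ by \cite{Ba}, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
We may assume that $\GKdim H<\infty$. By Theorem \ref{thm0.2}, either $H$ is
a domain or $\langle W\rangle$ is abelian. Both properties pass to Hopf
subalgebras. A finite dimensional subcoalgebra of $H$, together with the
inverses of its group-like elements, generates an affine Hopf subalgebra
\cite[Lemma 5.2.10]{Mo}. So $\GKdim H$ is the supremum of the GK-dimensions
of the affine Hopf subalgebras. These are integers by Theorem \ref{thm0.5}.
\end{proof}

\end{document}
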